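# Orbit closures on Wehler surfaces without ergodic theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cantat and Dujardin classified the orbit closures of the three involutions on a Zariski general (2,2,2) surface. We give a short, self-contained and elementary proof. It also shows that the exceptional totally real surface in their theorem is the real locus of the surface. A separate final section shortens the proofs of their hyperbolicity theorem and their criterion for uniform expansion.

## 1. Introduction

Let 𝒲₀ ⊂ ℙ²⁶ be the family of smooth surfaces X = {P(x,y,z) = 0} ⊂ (ℙ¹)³ of degree (2,2,2) that contain no line parallel to a coordinate axis. Forgetting the i-th coordinate is a double cover X → (ℙ¹)², with deck involution σᵢ. Put Γ = ⟨σ₁,σ₂,σ₃⟩. The coordinates π₁, π₂, π₃ : X → ℙ¹ are genus one fibrations.

The first main result of Cantat and Dujardin [CD1, Theorem 1.1] is the following. For X in a dense Zariski open subset of 𝒲₀, there are a finite invariant set F and an invariant totally real analytic surface Y, possibly with finitely many singular points, such that every orbit lies in F, or has closure a union of connected components of Y, or is dense in X.

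We prove a more precise statement. Writing P = Az² + Bz + C, consider the discriminant

$$\Delta(x,y)=B^2-4AC=\sum_{k,l=0}^4 d_{kl}x^ky^l,$$

and likewise the discriminants in x and in y. We impose three conditions.

* **(G1)** No πᵢ is isotrivial.
* **(G2)** The 5×5 coefficient matrices of the three discriminants are invertible.
* **(G3)** The identity is the only element of PGL₂(ℂ)³ that preserves X.

A *real structure* will mean a product ρ = (ρ₁,ρ₂,ρ₃) of antiholomorphic involutions of ℙ¹ that preserves X. It commutes with each σᵢ, and by (G3) there is at most one. Let Y be its fixed locus in X, with Y = ∅ if there is no real structure. Then Y is Γ-invariant. It is empty or a smooth compact totally real analytic surface.

**Theorem A.** *Conditions (G1)–(G3) hold on a dense Zariski open subset of 𝒲₀. When they hold:*

1. *the set F of points with finite orbit is finite;*
2. *the orbit closure of each point of Y∖F is a union of connected components of Y;*
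3. *every other orbit is dense in X.*

### Previous work

The only earlier proof I know of is that of [CD1]. It uses:

* the study of invariant measures and closed invariant sets in [Ca, CD2];
* the finiteness of finite orbits in [CD3], which rests on arithmetic equidistribution;
* the theory of stationary measures in [CD4] and of Brown–Rodriguez Hertz [BR].

To these, [CD1] adds hyperbolicity, uniform expansion, Margulis functions, and a uniform bound on the number of non-twisting fibres. Corvaja, Tsimerman and Zannier [CTZ] later treated finite orbits over number fields using heights, Galois conjugates and the Pila–Wilkie theorem. Roda [Ro] extended the classification of stationary measures to the complex surface.

### What is new

Our proof of Theorem A uses none of these results. It has three steps.

* A shear along the fibres, which also works at singular fibres, shows that countable closed invariant sets are finite. This replaces uniform expansion and Margulis functions.
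* On an invariant totally real surface, Δ(x,y) is real up to a factor a(x)b(y). This forces the surface into the real locus. The identification of Y, and with it the smoothness of Y, appears to be new.
* On a finite orbit we choose a fibre where the period is largest. One 10×10 determinant then bounds that period.

Spreading an invariant set along circles in the fibres is an idea from [Ca, CD2]. Using orbit points as rational points on the graph of a Betti map, followed by a monodromy argument, occurs in the "second case" of the proof of [CTZ, Theorem 1.1]. The determinant is that of Bombieri and Pila [BP]. Maximizing the period is in the spirit of Bourgain, Gamburd and Sarnak [BGS].

Sections 2–4 prove Theorem A. Section 5 is independent and treats Theorems 1.3 and 1.5 of [CD1]. We do not reprove the equidistribution theorems of [CD1], or its orbit closure theorem for other surfaces.

## 2. Preliminaries

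**Lemma 1.** *Conditions (G1)–(G3) hold on a dense Zariski open subset of 𝒲₀.*

*Proof.* As ℙ²⁶ is irreducible, we may treat each condition and each index separately.

The fibres of π₁ over 0 and ∞ are arbitrary (2,2) curves. In general they are smooth with different j-invariants, which gives (G1).

The determinant of (d_{kl}) is a polynomial in the coefficients of P. It is nonzero when A = 0 and B = (1+xy)². This gives (G2).

For (G3), let α = (α₁,α₂,α₃) ≠ 1 act on the space (Sym²ℂ²)^{⊗3} of equations. The eigenspaces of Sym²αᵢ have dimension at most 2 if αᵢ ≠ 1, and dimension 1 if αᵢ² ≠ 1. Triangularizing the other two factors shows that the eigenspaces of α have dimension at most 18, and at most 9 if α² ≠ 1. The elements with α² = 1 form a set of dimension 6. So the pairs (α,X) with α ≠ 1 and α(X) = X form a variety of dimension at most max(6+17, 9+8) < 26. ∎

**Flows.** We describe π₁; the other indices are symmetric. The vector field

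$$V=P_z\,\partial_y-P_y\,\partial_z$$

is holomorphic on π₁⁻¹(ℂ) and tangent to the fibres. It vanishes exactly at the critical points of π₁. Let φᵘ, u ∈ ℂ, be its flow. A *flow line* is a curve s ↦ φ^{sv}(p), s ∈ ℝ, with v ∈ ℂ*.

A Möbius change of coordinates multiplies V by a nonvanishing function of x. In local arguments we may therefore assume that all coordinates are finite.

**Twists.** Put g₁ = σ₂σ₃, and define g₂, g₃ cyclically. The flow identifies a smooth fibre of π₁ with ℂ/(ℤω₁+ℤω₂), where Im(ω₂/ω₁) > 0. On this fibre σ₂ and σ₃ have quotient ℙ¹, so each has the form u ↦ c−u. Hence g₁ is a translation φᵗ.

The map g₁ has infinite order. Indeed, the fibre classes Hᵢ are linearly independent, and σ₃\* fixes H₁, H₂ and sends H₃ to 2H₁+2H₂−H₃. With the symmetric formula for σ₂, this shows that g₁ acts on ⟨H₁,H₂,H₃⟩/⟨H₁⟩ as a nontrivial unipotent.

Call a smooth fibre *torsion* if g₁ has finite order on it. There are finitely many torsion fibres of each order, since g₁ⁿ ≠ id.

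**The Betti map.** On a disc of regular values, choose t, ω₁, ω₂ holomorphically and write

$$t=T_1\omega_1+T_2\omega_2,\qquad T=(T_1,T_2)\in\mathbb R^2 .$$

The real analytic map T is the *Betti map*. In the basis (ω₁,ω₂), the map g₁ is the translation by T on ℝ²/ℤ².

**Lemma 2.** *Let w be a nonconstant meromorphic function on ℂ, and I a real interval on which T∘w is defined. Then the two coordinates of T∘w are not both rational functions on I.*

*Proof.* Suppose T∘w = r, a row vector of rational functions of s. View t and the column ω = (ω₁,ω₂)ᵀ as functions of s through w. Then t = rω for complex s near I. These functions continue analytically along all paths in the complement U of a closed discrete subset of ℂ.

Put τ = ω₂/ω₁. For no choice of basis is e^{2πiτ} single-valued on U. Otherwise, being bounded, it would be constant by the theorems of Riemann and Liouville, contrary to (G1). In particular τ is not rational.

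A loop in U replaces ω by Mω and t by t+kω, with M ∈ SL₂(ℤ) and k ∈ ℤ². Thus (r(M−1)−k)ω = 0. Since τ is not rational,

$$r(M-1)=k. \tag{1}$$

If all the matrices M fixed a primitive integer row vector e, a basis with first period eω would make e^{2πiτ} single-valued. So the integer linear system (1), taken over all loops, has at most one solution. Hence r is a constant vector in ℚ². An iterate of g₁ is then the identity on an open set, a contradiction. ∎

## 3. Infinite closed invariant sets

**Lemma 3.** *A countable closed invariant set K is finite.*

*Proof.* Suppose not. The accumulation points of K form a nonempty closed invariant set. Take a minimal nonempty closed invariant subset M of it. Being countable and compact, M has an isolated point. By minimality M has no accumulation point, so it is finite.

Choose p ∈ M and pₙ ∈ K∖{p} with pₙ → p. Two of the coordinates form a chart at p. After renumbering and extracting, we may assume that dπ₁(p) ≠ 0 and that π₁(pₙ) ≠ x₀ := π₁(p) for all n.

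Let g be a positive iterate of g₁ that fixes p, and let c be a local holomorphic section of π₁ through p. Since V(p) ≠ 0, the map (x,u) ↦ φᵘ(c(x)) is a chart at p. Therefore

$$g(c(x))=\varphi^{\theta(x)}(c(x)),$$

with θ holomorphic and θ(x₀) = 0. On the nearby smooth fibres g is a translation, so it equals φ^{θ(x)}. In particular θ ≢ 0.

Thus θₙ = θ(π₁(pₙ)) is eventually nonzero and tends to 0. Extract so that θₙ/|θₙ| → v. For every real s,

$$g^{\lfloor s/|\theta_n|\rfloor}(p_n)\longrightarrow\varphi^{sv}(p).$$

So K contains a nonconstant flow line, a contradiction. ∎

**Lemma 4.** *Let K ≠ X be closed and invariant. Near each regular value, πᵢ(K) lies in a finite union of sets {m·T = k}, with m ∈ ℤ²∖{0} and k ∈ ℤ. None of the functions m·T is constant.*

*Proof.* If m·T were constant, a change of basis would make T₂ constant. Then T₁ = (t−T₂ω₂)/ω₁ would be real and holomorphic, hence constant. This contradicts Lemma 2, applied with w(s) = w₀+s.

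By Baire's theorem, the values that satisfy no relation m·T ∈ ℤ are dense. Over these values, every orbit of the twist is dense in its fibre, by Kronecker's theorem.

It follows that K contains no smooth fibre of πᵢ. Such a fibre meets every fibre of πⱼ for j ≠ i. So K would contain a dense set of fibres of πⱼ, and would equal X.

Now suppose the first assertion fails at a regular value w₀. Then there are pₙ ∈ K, converging to a point over w₀, such that m·T(πᵢ(pₙ)) ∉ ℤ whenever 0 < |m| ≤ n. Let Gₙ be the closed subgroup of ℝ²/ℤ² generated by T(πᵢ(pₙ)).

The Fourier coefficients of the Haar measure of Gₙ vanish for 0 < |m| ≤ n. These measures therefore converge to Lebesgue measure, and Gₙ becomes dense. Since K contains the Gₙ-orbit of pₙ, it contains the whole fibre over w₀. This is a contradiction. ∎

**Proposition 5.** *Let K ≠ X be infinite, closed and invariant. Then some nonempty subset of K∩Y is open both in K and in Y.*

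*Proof.* **Step 1: K contains a totally real surface.** By Lemma 3, K is uncountable. So it meets a smooth non-torsion fibre, say of π₂. An infinite closed subgroup of a torus contains a circle, so K contains a flow line in that fibre.

Take a short arc c(s) of this flow line such that γ(s) = π₁(c(s)) is an embedded analytic arc of regular values. By Lemma 4 and analyticity, a single relation m·T = k holds all along γ. After a change of basis, T₂ is a rational constant on γ.

For all but countably many s the fibre over γ(s) is not torsion, so T₁(γ(s)) is irrational. For these s, and then for all s by closedness,

$$\varphi^{u\,\omega_1(\gamma(s))}(c(s))\in K\qquad(u\in\mathbb R).$$

The u-derivative of this parametrization is nonzero and tangent to the fibre of π₁. The s-derivative projects to γ′(s) ≠ 0. So a small piece of the image is a totally real analytic surface S ⊂ K, and ω₁(x)V is tangent to S.

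**Step 2: S is locally a product of arcs, and is open in K.** A totally real surface lies in no complex curve. We can thus shrink S so that its coordinates are finite regular values and P_xP_yP_z ≠ 0 on it. Any two coordinates then form a local chart of X.

By Lemma 4, πᵢ(K) has empty interior, so πᵢ|S has real rank at most 1. Any two of the πᵢ immerse S, so each rank is exactly 1. After shrinking again, γᵢ = πᵢ(S) is an analytic arc, and S projects diffeomorphically onto an open subset of each γᵢ×γⱼ.

By Lemma 4, πᵢ(K) lies locally in the zero set of a real analytic function f ≢ 0. This zero set coincides with γᵢ near all but a discrete set of points of γᵢ. To see this, divide f by the highest possible power of a local equation of γᵢ.

Choose q ∈ S such that πᵢ(K) = γᵢ near πᵢ(q) for i = 1, 2. Since (π₁,π₂) is a chart, K = S near q. From now on we work near q.

**Step 3: S lies in the real locus.** Let η(y) ∈ ℂ* be tangent to γ₂ at y. Since ω₁(x)V is tangent to S, its y-component ω₁(x)P_z is a real multiple of η(y). On X we have P_z² = Δ. Hence

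$$\omega_1(x)^2\,\eta(y)^{-2}\,\Delta(x,y)\in\mathbb R\qquad(x\in\gamma_1,\ y\in\gamma_2). \tag{2}$$

Take distinct points x₀,…,x₄ of γ₁ and put Q_k(y) = ω₁(x_k)²Δ(x_k,y). By (G2) and the Vandermonde determinant, the Q_k form a basis of the polynomials of degree at most 4. So [Q₀:…:Q₄] embeds ℙ¹ in ℙ⁴. By (2), it sends γ₂ to real points.

The image curve and its complex conjugate have infinitely many common points, so they are equal. Conjugation therefore induces an antiholomorphic involution ρ₂ of ℙ¹ that fixes γ₂ pointwise.

Exchanging the roles of x and y in (2) gives an involution ρ₁ fixing γ₁. The z-component of V and the discriminant in y give, in the same way, an involution ρ₃ fixing γ₃.

The map ρ = (ρ₁,ρ₂,ρ₃) fixes S pointwise near q. The algebraic set X∩ρ(X) thus contains a totally real surface, so ρ(X) = X. Hence ρ is the real structure of X, and near q we have K = S = Y. ∎

**Proof of Theorem A(2) and (3).** Let K ≠ X be the closure of an infinite orbit Γp. It suffices to show that K is a union of components of Y.

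The orbit meets the open subset given by Proposition 5. So K ⊂ Y, and the whole orbit lies in the interior K° of K in Y. The set K∖K° is closed and invariant, and has empty interior in Y. By Proposition 5 it is finite.

Removing finitely many points does not disconnect a connected surface. So every component of Y that meets K° lies in K. As K° is dense in K, the set K is the union of these components. ∎

## 4. Finite orbits

**Lemma 6.** *Let fₙ → f in C^∞(I), where I is a compact interval and f is real analytic. Let δₙ > 0 tend to 0. Suppose that at each point of I∩δₙℤ, the value of fₙ is rational with denominator at most Cδₙ⁻². Then f is a rational function.*

*Proof.* Let W be the Wronskian of the ten functions sᵏ and sᵏf(s), 0 ≤ k ≤ 4. Fix an interior point a of I and write δ = δₙ. Take ten consecutive points s₀,…,s₉ of δℤ with |s₀−a| ≤ δ. Let Dₙ be the determinant whose l-th row is

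$$\big(1,\ s_l,\ \dots,\ s_l^4,\ f_n(s_l),\ s_lf_n(s_l),\ \dots,\ s_l^4f_n(s_l)\big).$$

Replace the l-th row by the l-th finite difference. Since 0+1+⋯+9 = 45, we get

$$D_n=\delta^{45}\,(W(a)+o(1)).$$

On the other hand, each s_l/δ is an integer. Divide the two columns containing sᵏ by δᵏ, and multiply each row by the denominator of fₙ(s_l). The resulting determinant is an integer of size

$$O(\delta^{-20}\cdot\delta^{-20}\cdot\delta^{45})=O(\delta^5).$$

So Dₙ = 0 for large n, and W(a) = 0. Analytic functions with identically zero Wronskian are linearly dependent. Hence f is rational. ∎

Let Rᵢ(ε) be the open set of points of ℙ¹ at distance more than ε from the critical values of πᵢ. The next lemma lets us stay away from singular fibres.

**Lemma 7.** *For all small ε, every flow line in a fibre of πᵢ over the closure of Rᵢ(ε) meets πⱼ⁻¹(Rⱼ(ε)) for some j ≠ i.*

*Proof.* Suppose this fails, say with i = 1, for flow lines ℓₙ and numbers εₙ → 0. By connectedness and extraction, π₂(ℓₙ) and π₃(ℓₙ) lie within εₙ of fixed critical values y₀ and z₀, and π₁(ℓₙ) converges to some x₀. So ℓₙ shrinks to the point p = (x₀,y₀,z₀).

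By continuity of the flow, V(p) = 0, that is, dπ₁(p) = 0. Thus x₀ is a critical value, (y,z) is a chart at p, and on X near p,

$$x-x_0=O(|y-y_0|^2+|z-z_0|^2).$$

So π₁(ℓₙ) is within O(εₙ²) of x₀. But its distance from x₀ is at least εₙ, a contradiction. ∎

**Proof of Theorem A(1).** Fix a small ε and write Rᵢ = Rᵢ(ε). For a finite orbit 𝒪, let N(𝒪) be the largest order of gᵢ on a fibre over πᵢ(𝒪)∩Rᵢ, for i = 1, 2, 3. Put N(𝒪) = 0 if there is no such fibre. We claim that N is bounded.

Suppose Nₙ = N(𝒪ₙ) → ∞. After renumbering and extracting, Nₙ is attained by g₁ on the fibre through a point pₙ ∈ 𝒪ₙ, and pₙ → p. The value π₁(p) lies in the closure of R₁, so it is regular.

At π₁(pₙ), the lattice Lₙ = ℤω₁+ℤω₂+ℤt contains the period lattice with index Nₙ. So it has covolume O(1/Nₙ). By Minkowski's theorem it contains a vector δₙvₙ with |vₙ| = 1 and 0 < δₙ = O(Nₙ^{-1/2}). Thus

$$N_n=O(\delta_n^{-2}),\qquad \varphi^{sv_n}(p_n)\in\mathcal O_n\ \text{ for all } s\in\delta_n\mathbb Z.$$

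Extract so that vₙ → v. By Lemma 7 there are j ≠ 1 and a compact interval I on which

$$w(s)=\pi_j(\varphi^{sv}(p))$$

takes values in an open disc contained in Rⱼ. As a function of complex s, w is a nonconstant elliptic function. Let T be the Betti map of gⱼ on this disc. For large n put

$$f_n(s)=T\big(\pi_j(\varphi^{sv_n}(p_n))\big),\qquad s\in I.$$

Then fₙ → T∘w in C^∞(I).

For s ∈ I∩δₙℤ, the point φ^{svₙ}(pₙ) belongs to 𝒪ₙ and lies over Rⱼ. By maximality of Nₙ, the order of gⱼ on its fibre is at most Nₙ. So both coordinates of fₙ(s) are rational with denominator at most Nₙ = O(δₙ⁻²).

By Lemma 6, both coordinates of T∘w are rational functions. This contradicts Lemma 2 and proves the claim.

There are finitely many torsion fibres of each order. Hence πᵢ(F)∩Rᵢ(ε) is finite for every small ε, and πᵢ(F) has countable closure. The closure of F is therefore a countable closed invariant set. By Lemma 3 it is finite. ∎

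This completes the proof of Theorem A.

## 5. Hyperbolicity and uniform expansion

Theorem A no longer needs these results, but their proofs can also be shortened.

In this section X is a compact complex surface. The group Γ ⊂ Aut(X) is non-elementary and contains a parabolic element; X is then projective [CD5]. Let ν be a probability measure whose support generates Γ as a closed group, with

$$\int(\log\|f\|+\log\|f^{-1}\|)\,d\nu(f)<\infty,\qquad \|f\|=\sup_X\|Df\|.$$

A measure is *Zariski diffuse* if it gives no mass to proper algebraic subsets. The Lyapunov exponents of an ergodic stationary measure are written λ⁻ ≤ λ⁺.

For a unit tangent vector v, put Iₙ(v) = ∫ log|Df(v)| dν^{\*n}(f). This is a continuous function on ℙTX. We call ν *uniformly expanding* on a compact invariant set if, for some n, Iₙ > 0 at all unit vectors based in that set.

**Theorem B** ([CD1, Theorem 1.3]). *Every Zariski diffuse ergodic Γ-invariant probability measure μ has λ⁻ < 0 < λ⁺ and positive fibre entropy.*

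**Theorem C** ([CD1, Theorem 1.5]). *Suppose X is not rational. Then ν is uniformly expanding on X if and only if it is so on every finite orbit and Γ preserves no algebraic curve.*

Unlike [CD1], we classify neither the invariant measures on X nor those on ℙTX.

### Standard facts

**(S1)** [CD2, §3; Du]. A parabolic automorphism g preserves a genus one fibration π, and Γ contains two such elements with distinct fibrations.

* If X is not a torus, an iterate of g acts by translations on the smooth fibres. Its Betti map has invertible differential outside a finite set.
* If X is a torus, an iterate is x ↦ x+Nx+b with N ≠ 0 and N² = 0. The fibres are the cosets of N(X).

**(S2)** (Ledrappier [Le].) Let μ be ergodic and stationary with λ⁺ = λ⁻, and let μ̂ be a stationary lift to ℙTX. Then Df maps the conditional measure μ̂ₓ to μ̂_{f(x)} for ν×μ-almost every (f,x).

**(S3)** [KL, BB]. For μ invariant and ergodic, the measure m = ν^ℤ×μ is ergodic for the skew product Φ((fₖ),x) = ((fₖ₊₁),f₀(x)). The fibre entropy is

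$$h=\sup_{\mathcal P}\lim_n\frac1n\int-\log\mu(\mathcal P_n(\xi))\,dm(\xi).$$

Here 𝒫 runs over countable partitions of finite entropy. For ξ = ((fₖ),x), the set 𝒫ₙ(ξ) consists of the y such that ((fₖ),y) and ξ have the same 𝒫-itinerary of length n. The entropy is the same for Φ⁻¹. By Ruelle's inequality, h > 0 implies λ⁻ < 0 < λ⁺.

**Lemma 8.** *Let μ be Zariski diffuse and invariant under a parabolic g with fibration π.*

*(a) Every g-invariant lift of μ to ℙTX is carried by ker dπ.*

*(b) Over a fixed compact set of regular values, a Borel set that meets each fibre in a set of diameter at most δ has measure O(δ).*

*Proof.* Replace g by an iterate as in (S1).

(a) In Betti coordinates gⁿ(w,u) = (w, u+nT(w)). On a torus, Dgⁿ = 1+nN. In both cases, for μ-almost every x and every nonzero v ∈ TₓX, the angle between Dgⁿ(v) and ker dπ tends to 0. By invariance and dominated convergence, the angle with ker dπ vanishes almost everywhere for the lift.

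(b) We first show that μ is invariant under a fibrewise translation that has infinite order on μ-almost every fibre. If an iterate of g preserves each fibre, take that iterate. It has only countably many torsion fibres.

Otherwise X is a torus and Nb has infinite order. In that case

$$g^n(x)=x+n(Nx+b)+\tbinom n2Nb.$$

By Weyl's theorem, ∫χ dμ = 0 for each character χ such that χ(Nb) is not a root of unity. So μ is invariant under the identity component of the closure of ℤ·Nb. This is a nontrivial real subtorus of N(X), and it contains the required translation.

A translation of infinite order of ℝ²/ℤ² has an irrational coordinate. Each of its orbits therefore visits a set of diameter δ with upper frequency O(δ). Integrating against μ proves (b). ∎

### Proof of Theorem B

Two distinct fibrations are transverse outside a proper algebraic subset. So Lemma 8(a) gives:

(∗) *A Zariski diffuse invariant measure has no Γ-invariant lift to ℙTX.*

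A stationary lift of μ exists by compactness. If λ⁺ = λ⁻, it is invariant by (S2), contrary to (∗). Thus λ⁺ > λ⁻. Reversing time if necessary, we may assume λ⁺ > max(0,λ⁻). By (S3) it remains to prove h > 0. We use Mañé's partition method [Ma].

Let E⁺⊕E⁻ be the Oseledets splitting, and write v = v⁺+v⁻ accordingly. One of the two fibrations, call it π, is transverse to E⁻ on a set of positive measure. We can then choose:

* a bounded holomorphic chart with first coordinate π, lying over a compact set of regular values;
* a set Λ with m(Λ) > 0, whose base points lie in a compact part of that chart;
* constants K ≥ 1 and n₀;

such that the following hold for ξ = ((fₖ),x) ∈ Λ, with lengths measured in the chart.

1. We have |v^±| ≤ K|v| for all v, and ker dπ lies in the cone C_ξ = {|v⁻| ≤ K|v⁺|}.
2. If n ≥ n₀ and Φⁿξ ∈ Λ, then Dₓ(fₙ₋₁⋯f₀) multiplies lengths in E⁺ by some a ≥ 4, and lengths in E⁻ by at most a/4.

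Let R be the n₀-th return map to Λ, and f_ξ the corresponding composition of automorphisms. By Kac's formula, log‖f_ξ‖ is integrable on Λ.

By Cauchy's estimates, there is c > 0 with the following property. On the ball of radius r(ξ) = c‖f_ξ‖⁻² about x, the map f_ξ stays in the chart and ‖Df_ξ−Dₓf_ξ‖ ≤ 1/(K(K+1)).

Take y, y′ in this ball with v = y−y′ ∈ C_ξ, and put v′ = f_ξ(y)−f_ξ(y′). Both components of v′−Dₓf_ξ(v) have length at most |v⁺|. Hence

$$|v'^+|\ge(a-1)|v^+|\ge3|v^+|,\qquad |v'^-|\le(Ka/4+1)|v^+|\le K|v'^+|. \tag{3}$$

In particular v′ ∈ C_{Rξ}.

Cut Λ according to the integer k with e⁻ᵏ < r(ξ) ≤ e¹⁻ᵏ. Cut the k-th piece by a grid of O(e⁴ᵏ) cells of diameter at most e⁻ᵏ in the chart. Add the complement of Λ. The resulting partition 𝒫 has finite entropy, because k is integrable.

For ξ ∈ Λ, let jₙ be the number of steps of R completed before time n. If y, y′ ∈ 𝒫ₙ(ξ) lie in one fibre of π, then (3) applies jₙ times. So |y−y′| = O(3^{−jₙ}), and Lemma 8(b) gives μ(𝒫ₙ(ξ)) = O(3^{−jₙ}).

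By Birkhoff's theorem jₙ/n → m(Λ)/n₀. Fatou's lemma now gives h ≥ m(Λ)² (log 3)/n₀ > 0. ∎

### Proof of Theorem C

This proof, like that of [CD1], needs one substantial earlier result, which we do not reprove.

**(S4)** A Zariski diffuse ergodic stationary measure is Γ-invariant if λ⁻ ≥ 0 [Cr]. It is also invariant if λ⁻ < 0 < λ⁺ and the stable direction at x is almost surely independent of the sequence (fₖ) [CD4, Theorems C and 9.1].

*Necessity.* The condition on finite orbits is clear. Let C be an invariant curve, possibly singular or reducible. Let κ be a Kähler form and vₓ a unit tangent vector at each smooth point x of C. For f ∈ Γ,

$$\int_C|Df(v_x)|^2\,\kappa=\int_Cf^*\kappa=\int_C\kappa.$$

Jensen's inequality gives ∫_C Iₙ(vₓ) κ ≤ 0 for every n. So ν is not uniformly expanding.

*Sufficiency.* The surface X is a blow-up of a torus, a K3 surface or an Enriques surface [CD5]. With no invariant curve it is minimal. So Γ preserves a volume form, and λ⁺+λ⁻ = 0 for every ergodic stationary measure.

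Suppose there are unit vectors vₙ with Iₙ(vₙ) ≤ 0 for all n. We use the usual averaging argument, as in [CD1, §5]. A limit of the measures (1/n)Σ_{k<n} ν^{\*k}∗δ_{[vₙ]} is stationary on ℙTX and gives I₁ a nonpositive integral. So does one of its ergodic components μ̂. Then

$$\int I_n\,d\hat\mu=n\int I_1\,d\hat\mu\le0\quad\text{for all } n.$$

Let μ be the projection of μ̂. If μ had atoms, those of maximal mass would form a finite invariant set. By ergodicity μ would be carried by a finite orbit, contrary to uniform expansion on that orbit. If μ charged a curve, the irreducible curves of maximal mass would likewise form an invariant curve. So μ is Zariski diffuse.

If λ⁺ = λ⁻ = 0, then μ is invariant by (S4), contrary to Theorem B. Thus λ⁻ < 0 < λ⁺.

By Birkhoff's theorem, μ̂-almost every direction has exponent ∫I₁ dμ̂ ≤ 0 along almost every sequence. So it is the stable direction. The stable direction is therefore independent of the sequence, and μ̂ is carried by this equivariant line field. By (S4), μ is invariant. Hence μ̂ is invariant, contrary to (∗). ∎
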